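\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\fS{\mathfrak{S}}
\def\Y{\mathrm{Y}}
\def\hY{\widehat{\mathrm{Y}}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\eps{\varepsilon}

\begin{document}

\title[Markov traces through rational functions]
{Markov traces and bases of Yokonuma--Hecke algebras\\ through rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chlouveraki and Poulain d'Andecy on bases, relative traces and Markov traces of the affine and cyclotomic Yokonuma--Hecke algebras. The relative traces of the affine algebra are given by one formula, in which only the behaviour of a rational function at $0$ and at $\infty$ is used. Their composition factors through the cyclotomic quotient, and the linear independence of all the bases is then read off from a Gram matrix at $q=1$. The proof covers all values of the trace parameters and uses no previously known basis or trace.
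\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

The Iwahori--Hecke algebra of type $A$ can be enlarged in two directions. Letting a strand wind around a pole leads to the affine Hecke algebra and to its cyclotomic quotients, the Ariki--Koike algebras \cite{ArKo}. Attaching a framing modulo $d$ to each strand leads to the Yokonuma--Hecke algebra. The Ocneanu trace \cite{Jo} was extended in the first direction by Lambropoulou and Geck \cite{La1,GeLa,La2}, and in the second by Juyumaya \cite{Ju}.

The algebras $\Y(d,m,n)$ studied by Chlouveraki and Poulain d'Andecy \cite{ChPo1,ChPo2} combine the two directions. They are affine for $m=\infty$ and cyclotomic for finite $m$. The main result of \cite{ChPo2} is that they carry a unique Markov trace for each choice of parameters, and that this trace is a composition of relative traces. The proof given there has three stages. The irreducible representations of the cyclotomic algebras are constructed first. Counting dimensions then yields five bases, for finite $m$ and afterwards for $m=\infty$. Lastly, the relative traces are defined on one of these bases and their axioms are verified case by case.

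Other arguments are known for parts of this result. For $d=1$, Ogievetsky and Poulain d'Andecy \cite{OgPo} obtain an inductive basis by checking the defining relations on an explicit induced module, and then construct the relative traces from that basis. Cui \cite{Cu} and, more generally, Rosso and Savage \cite{RoSa} prove the cyclotomic basis theorem by analysing the cyclotomic ideal inside the affine algebra. Poulain d'Andecy \cite{Po}, extending \cite{JaPo}, produces Markov traces from an isomorphism theorem; the Bernstein basis and the Markov traces of affine Hecke algebras are inputs to that construction. For $d=1$, Markov traces also arise from quantum groups \cite{OrRa} and, when $m\leq 2$, from twisting the canonical trace by symmetric polynomials in the Jucys--Murphy elements \cite{ToZh}.

In this paper the trace comes first, and the cyclotomic and inductive bases are deduced from it. We need neither irreducible representations, nor a description of the cyclotomic ideal, nor a multiplication table for the inductive basis. The case $d=1$ is proved along with the others.

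Section \ref{sec-def} contains the definitions, the statement (Theorem \ref{main}) and a spanning lemma. The lemma condenses arguments of \cite{ArKo,OgPo,ChPo2}, and is proved here in full.

In Section \ref{sec-aff} we place the affine algebra inside the skew group algebra of $\fS_n$ with rational coefficients, and define the relative traces there by Formula (\ref{def-Tr}). Two ingredients of this formula are known. The embedding is classical for $d=1$ \cite{Lu,GKV}. The weight $\Phi_n$ is made of the factors of Opdam's generating function for the canonical trace of the affine Hecke algebra \cite{Op}; the same factors, expanded at $0$ and at $\infty$, govern the bubble slides of Brundan, Savage and Webster \cite{BSW}. Our contribution is to take such a formula as the definition, for arbitrary parameters, after which each axiom is checked in a few lines.

In Section \ref{sec-proof} we pass to $\Y(d,m,n)$ and finish the proof. A single Gram matrix argument treats the five bases and all values of $m$. Specialising the Gram matrix of a Markov trace is a device borrowed from the theory of Birman--Murakami--Wenzl algebras \cite{BiWe,MoWa}. Finally, Section \ref{sec-inv} recalls how the invariants of framed links in the solid torus follow. That deduction is the usual one.

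\subsection*{Notation}
We fix $d\in\Z_{>0}$ and $m\in\Z_{>0}\cup\{\infty\}$. For finite $m$, put
\[
\cR:=\C[q^{\pm1},v_1^{\pm1},\dots,v_m^{\pm1}],\qquad E_m:=\{0,\dots,m-1\},\qquad f(X):=(X-v_1)\cdots(X-v_m),
\]
where $q,v_1,\dots,v_m$ are indeterminates. For $m=\infty$, put $\cR:=\C[q^{\pm1}]$, $E_\infty:=\Z$ and $f:=0$. We write $\cF$ for the fraction field of $\cR$, $\eps$ for $q-q^{-1}$, and $s_i$ for the transposition $(i,i+1)$. A product of $\cR$-submodules of an algebra means the span of the products of their elements.

\section{The algebras $\Y(d,m,n)$ and the main theorem}\label{sec-def}

\subsection{Definitions}
Let $\hY_n$ be the $\cR$-algebra with generators $t_1,\dots,t_n,g_1,\dots,g_{n-1},X_1^{\pm1}$ and relations
\begin{equation}\label{rel-braid}
\begin{gathered}
g_ig_j=g_jg_i\ \ (|i-j|>1),\qquad g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\\
t_it_j=t_jt_i,\qquad t_j^d=1,\qquad t_jg_i=g_it_{s_i(j)},\\
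X_1g_1X_1g_1=g_1X_1g_1X_1,\qquad X_1g_i=g_iX_1\ \ (i>1),\qquad X_1t_j=t_jX_1,
\end{gathered}
\end{equation}
\begin{equation}\label{rel-quad}
g_i^2=1+\eps e_ig_i,\qquad\text{where}\quad e_{ij}:=\frac1d\sum_{r=0}^{d-1}t_i^rt_j^{-r}\quad\text{and}\quad e_i:=e_{i,i+1}.
\end{equation}
We set $\Y_n=\Y(d,m,n):=\hY_n/(f(X_1))$ and $\Y_0=\hY_0:=\cR$. For $k<n$, the image of $\Y_k$ in $\Y_n$ is again written $\Y_k$; we do not assume that the map is injective. The commutative algebra $\Y_1$ has the basis $X_1^at_1^b$ with $a\in E_m$ and $0\leq b<d$.

The element $e_{ij}=e_{ji}$ is an idempotent with $t_ie_{ij}=t_je_{ij}$. Moreover $e_i$ commutes with $g_i$, and $g_i^{-1}=g_i-\eps e_i$. For $\nu=\pm1$, the element $\gamma=g_1^\nu\cdots g_{n-1}^\nu$ satisfies
\begin{equation}\label{shift}
g_{i+1}\gamma=\gamma g_i\quad(i\leq n-2),\qquad t_{i+1}\gamma=\gamma t_i\quad(i\leq n-1).
\end{equation}

Put $X_{i+1}:=g_iX_ig_i$. Then $X_k$ commutes with every $t_j$ and, by (\ref{shift}) and its mirror image, with $g_j$ for $j\neq k-1,k$. Also $X_1$ commutes with $X_2,g_2,g_3,\dots$, hence with $X_k$. Thus $X_k$ and $t_k$ centralise $\Y_{k-1}$, and the $X_i^{\pm1}$ and $t_i$ generate a commutative subalgebra $P_n$ of $\Y_n$. For a Laurent monomial $p$ in $X_1,\dots,X_n$ we have the Bernstein relation
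\begin{equation}\label{bern}
g_i\,p=s_i(p)\,g_i+\eps e_i\,X_{i+1}\frac{p-s_i(p)}{X_{i+1}-X_i}\,,
\end{equation}
because it holds for $p=X_j$ and passes to products and inverses.

Let $H_n$ be the subalgebra generated by the $t_j$ and the $g_i$. For $w\in\fS_n$, let $g_w$ be the product of the $g_i$ along a reduced expression of $w$. By the braid and quadratic relations, $H_n$ is spanned by the elements $t_1^{b_1}\cdots t_n^{b_n}g_w$.

\subsection{The main theorem}
For $\mu,\nu\in\{\pm1\}$, $0\leq J<k$ and $a,b\in\Z$, put
\[
W^{(k)}_{J,a,b}(\mu,\nu):=g_J^{\mu}\cdots g_1^{\mu}\,X_1^at_1^b\,g_1^{\nu}\cdots g_{k-1}^{\nu}
\qquad\text{and}\qquad W^{(k)}_{J,a,b}:=W^{(k)}_{J,a,b}(-1,1).
\]
In particular, $W^{(k)}_{k-1,a,b}=\widetilde X_k^at_k^b$, where $\widetilde X_k:=g_{k-1}^{-1}\cdots g_1^{-1}X_1g_1\cdots g_{k-1}$. We consider the five families
\begin{align*}
\cB_n^{\rm AK}&:=\bigl\{X_1^{a_1}\cdots X_n^{a_n}\,t_1^{b_1}\cdots t_n^{b_n}\,g_w\bigr\},\\
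\cB_n^{\mu,\nu}&:=\bigl\{W^{(n)}_{J_n,a_n,b_n}(\mu,\nu)\cdots W^{(1)}_{J_1,a_1,b_1}(\mu,\nu)\bigr\},
\end{align*}
in which $a_k\in E_m$, $0\leq b_k<d$, $0\leq J_k<k$ and $w\in\fS_n$.

Choose parameters $z\in\cR$ and $x_{a,b}\in\cR$, for $a\in E_m$ and $0\leq b<d$. Let $x:\Y_1\to\cR$ be the linear form with $x(X_1^at_1^b)=x_{a,b}$, and use this equality to define $x_{a,b}$ for all $a,b\in\Z$. The following notions are those of \cite{ChPo2}; for relative traces when $d=1$, see \cite{IsOg,OgPo}.

\begin{defn}
A \emph{chain of relative traces} is a sequence of $\cR$-linear maps $\tr_k:\Y_k\to\Y_{k-1}$ with $\tr_1=x$ such that, for $k\geq2$, $u,v\in\Y_{k-1}$ and $Z\in\Y_k$,
\begin{align}
\tr_k(uZv)&=u\,\tr_k(Z)\,v,\tag{R1}\\
\tr_k(g_{k-1})&=z,\tag{R2}\\
\tr_k(g_{k-1}^{\pm1}\,u\,g_{k-1}^{\mp1})&=\tr_{k-1}(u),\tag{R3}\\
\tr_{k-1}\tr_k(g_{k-1}Z)&=\tr_{k-1}\tr_k(Zg_{k-1}).\tag{R4}
\end{align}
\end{defn}

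\begin{defn}
Suppose that $x_{0,0}=1$. A \emph{Markov trace} on $\Y_n$ is an $\cR$-linear form $\tau$ with $\tau(1)=1$ and $\tau(ZZ')=\tau(Z'Z)$ for all $Z,Z'$, such that, for $u\in\Y_{k-1}$,
\begin{equation}\label{markov}
\tau(g_{k-1}u)=z\,\tau(u)\quad(2\leq k\leq n),\qquad
\tau(\widetilde X_k^at_k^b\,u)=x_{a,b}\,\tau(u)\quad(1\leq k\leq n).
\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 4.4, Propositions 5.3 and 5.8]{ChPo2}}]\label{main}
Let $d$, $m$ and $n$ be arbitrary.
\begin{itemize}
\item[(a)] The families $\cB_n^{\rm AK}$ and $\cB_n^{\mu,\nu}$ are $\cR$-bases of $\Y_n$. Hence $\Y_{n-1}$ embeds in $\Y_n$, and $\Y_n$ has rank $(dm)^nn!$ when $m$ is finite.
\item[(b)] For all parameters $z$ and $x_{a,b}$, there is exactly one chain of relative traces.
\item[(c)] If $x_{0,0}=1$, there is exactly one Markov trace on $\Y_n$ with these parameters, namely $\tr_1\circ\dots\circ\tr_n$.
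\end{itemize}
\end{thm}

\subsection{Spanning sets}

\begin{lem}\label{lem-span}
The following statements hold for $\Y_n$, and also for $\hY_n$ if $E_m$ is replaced by $\Z$.
\begin{itemize}
\item[(i)] The family $\cB_n^{\rm AK}$ spans $\Y_n$.
\item[(ii)] For $n\geq2$, we have $\Y_n=\Y_{n-1}g_{n-1}\Y_{n-1}+P_n\Y_{n-1}$.
\item[(iii)] For all $\mu,\nu$, we have $\Y_n=\sum_{J,a,b}W^{(n)}_{J,a,b}(\mu,\nu)\,\Y_{n-1}$, where $0\leq J<n$, $a\in E_m$ and $0\leq b<d$. Consequently $\cB_n^{\mu,\nu}$ spans $\Y_n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The span of $\cB_n^{\rm AK}$ contains $1$ and is stable under left multiplication by $X_1^{\pm1}$ and the $t_j$. It is stable under $g_i$ as well: for $p=X_1^{a_1}\cdots X_n^{a_n}$, the exponents of $X_i$ and $X_{i+1}$ in (\ref{bern}) all lie between $a_i$ and $a_{i+1}$.

(ii) Each $g_w$ lies in $\Y_{n-1}$ or in $\Y_{n-1}g_{n-1}\Y_{n-1}$, and $X_n,t_n$ centralise $\Y_{n-1}$. By (i), it is therefore enough to observe that $X_n^at_n^bg_{n-1}\in g_{n-1}X_{n-1}^at_{n-1}^b+P_n$, which follows from (\ref{bern}).

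(iii) We may assume $n\geq2$. Let $\gamma=g_1^\nu\cdots g_{n-1}^\nu$ and $M:=H_n\Y_1\gamma\,\Y_{n-1}$. Let $H'$ be the subalgebra generated by the $t_j$ and $g_2,\dots,g_{n-1}$. The shortest coset representatives for the stabiliser of $1$ in $\fS_n$ give $H_n=\sum_Jg_J^\mu\cdots g_1^\mu H'$. This holds for both signs, as the $g_i^{-1}$ satisfy the same relations as the $g_i$ with $-\eps$ in place of $\eps$. By (\ref{shift}) we have $H'\Y_1\gamma\subset\Y_1\gamma\,\Y_{n-1}$, so
\[
M=\sum_{J=0}^{n-1}g_J^\mu\cdots g_1^\mu\,\Y_1\gamma\,\Y_{n-1}\qquad\text{for either value of $\mu$.}
\]
Since $M$ contains the unit $\gamma$ and $H_nM=M$, it remains to show that $X_1^{\pm1}M\subset M$.

Put $g=g_1^\nu$ and $X=X_1^\nu$, and let $p\in\Y_1$. As $gXg=X_2^\nu$ commutes with $p$, we have $X\,(gpg^{-1})=(g^{-1}pg)\,X$. Both brackets are congruent to $gpg$ modulo $\Y_1g\Y_1$, because this bimodule contains $gpe_1$ and $e_1pg$. So $X$, and hence $X^{-1}$, commutes with $gpg$ modulo $\Y_1g\Y_1$. Since $\Y_1$ commutes with $g_2,g_3,\dots$, we obtain
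\[
X_1^{\pm1}\,g_J^\nu\cdots g_1^\nu\,p\gamma\ \in\ g_J^\nu\cdots g_1^\nu\,p\gamma\,X_1^{\pm1}+g_J^\nu\cdots g_2^\nu\,\Y_1\gamma\,\Y_1\ \subset\ M
\]
for $J\geq1$. For $J=0$ there is nothing to check.
\end{proof}

\section{Relative traces on the affine algebra}\label{sec-aff}

\subsection{Rational functions}
Let $X_i$ and $t_i$ now be commuting variables, and put
\[
Q_n:=\cF(X_1,\dots,X_n)[t_1,\dots,t_n]/(t_1^d-1,\dots,t_n^d-1),\qquad \cA_n:=Q_n\rtimes\fS_n.
\]
An element of $\cA_n$ is uniquely a sum $\sum_w\varphi_ww$ with $\varphi_w\in Q_n$, and $w\varphi=w(\varphi)w$, where $w$ permutes the indices of the variables. We have $\cF=\cA_0\subset\cA_1\subset\cdots$. For $i\neq j$, define
\[
\alpha_{ij}:=\eps e_{ij}\frac{X_j}{X_j-X_i},\qquad \beta_{ij}:=1+(q-1)e_{ij}-\alpha_{ij}.
\]
The ring $Q_n$ is a product of fields, in each of which $e_{ij}$ is $0$ or $1$. Looking at these two cases, we see that $\beta_{ij}$ is invertible and that
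\begin{equation}\label{ab}
\alpha_{ij}+\alpha_{ji}=\eps e_{ij},\qquad \beta_{ij}\beta_{ji}=1+\alpha_{ij}\alpha_{ji}.
\end{equation}

\begin{lem}\label{lem-emb}
There is an embedding of $\cR$-algebras $\hY_n\to\cA_n$ with $X_j\mapsto X_j$, $t_j\mapsto t_j$ and
\[
g_i\mapsto\alpha_{i,i+1}+\beta_{i,i+1}s_i,\qquad g_i^{-1}\mapsto-\alpha_{i+1,i}+\beta_{i,i+1}s_i.
\]
\end{lem}

\begin{proof}
Write $g_i$ for the proposed image. Equations (\ref{ab}) give the quadratic relation and the formula for $g_i^{-1}$. From $\alpha_{ij}X_i=-\alpha_{ji}X_j$ we get $g_iX_i=X_{i+1}g_i^{-1}$, that is, $g_iX_ig_i=X_{i+1}$. Given that $t_ie_i=t_{i+1}e_i$, all the relations (\ref{rel-braid}) are now clear except the braid relation of length three, for which we may take $i=1$. Expanding and using (\ref{ab}), we find $g_1g_2g_1-g_2g_1g_2=Ug_1-Vg_2$ with
\[
U=\alpha_{12}\alpha_{23}+\alpha_{13}(\alpha_{21}-\alpha_{23}),\qquad
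V=\alpha_{12}\alpha_{23}+\alpha_{13}(\alpha_{32}-\alpha_{12}).
\]
We have $e_{12}e_{23}=e_{12}e_{13}=e_{13}e_{23}$. Thus $U-V=\eps\alpha_{13}(e_{12}-e_{23})=0$, while $U=0$ amounts to the identity $X_2(X_3-X_1)-X_1(X_3-X_2)-X_3(X_2-X_1)=0$.

The image of $g_w$ is an invertible element of $Q_n$ times $w$, plus terms involving shorter permutations. So the spanning family of Lemma \ref{lem-span}(i) has linearly independent image, and the map is injective.
\end{proof}

From now on we regard $\hY_n$ as a subalgebra of $\cA_n$.

\subsection{The formula for the relative traces}
View $\varphi\in Q_n$ as a function of $X_n$. Removing its polar parts at $0$ and $\infty$, and then its value at $0$, we write it in a unique way as
\[
\varphi=\sum_{a\in\Z,\ 0\leq b<d}\varphi_{a,b}\,X_n^at_n^b+\psi,
\]
where the sum is finite, $\varphi_{a,b}\in Q_{n-1}$, and $\psi$ vanishes at $X_n=0$ and is finite at $X_n=\infty$. Set
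\[
\Lambda_n(\varphi):=\sum_{a,b}x_{a,b}\,\varphi_{a,b}+\frac z\eps\sum_{\xi^d=1}\psi\big|_{X_n=\infty,\ t_n=\xi}\ \in Q_{n-1}.
\]
The map $\Lambda_n$ is $Q_{n-1}$-linear and $\fS_{n-1}$-equivariant, and it kills every function that vanishes at both $0$ and $\infty$. Renaming the variables shows that $\Lambda_n(s_{n-1}(\varphi))=\Lambda_{n-1}(\varphi)$ for $\varphi\in Q_{n-1}$.

We define $\Tr_n:\cA_n\to\cA_{n-1}$ by
\begin{equation}\label{def-Tr}
\Tr_n\Bigl(\,\sum_{w\in\fS_n}\varphi_ww\Bigr):=\sum_{w\in\fS_{n-1}}\Lambda_n(\varphi_w\Phi_n)\,w,
\qquad\text{where}\quad\Phi_n:=\prod_{i<n}\frac1{\beta_{in}\beta_{ni}}.
\end{equation}
The following values are all that we need; the last column comes from (\ref{ab}).
\begin{equation}\label{values}
\begin{array}{l|ccc}
&\alpha_{in}&\alpha_{ni}&\Phi_n\\ \hline
X_n=0&0&\eps e_{in}&1\\
X_n=\infty&\eps e_{in}&0&1
\end{array}
\end{equation}

\begin{prop}\label{prop-Tr}
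The maps $\Tr_n$ send $\hY_n$ to $\hY_{n-1}$ and satisfy {\rm(R1)--(R4)} on these algebras. For $a,b\in\Z$ and $u\in\hY_{n-1}$, we have
\begin{equation}\label{rec}
\Tr_n\bigl(W^{(n)}_{J,a,b}\,u\bigr)=
\begin{cases}
z\,W^{(n-1)}_{J,a,b}\,u&\text{if }J<n-1,\\
x_{a,b}\,u&\text{if }J=n-1.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
By definition, $\Tr_1(X_1^at_1^b)=x_{a,b}$. Let $n\geq2$, and abbreviate $s=s_{n-1}$, $e=e_{n-1}$, $\alpha=\alpha_{n-1,n}$, $\beta=\beta_{n-1,n}$ and $g=g_{n-1}=\alpha+\beta s$.

\smallskip\noindent\textbf{Proof of (R1).}
The weight $\Phi_n$ is $\fS_{n-1}$-invariant, and $\Lambda_n$ is $Q_{n-1}$-linear and equivariant. So $\Tr_n$ is a map of $\cA_{n-1}$-bimodules.

\smallskip\noindent\textbf{Proof of (R2).}
The function $\alpha\Phi_n$ vanishes at $0$ and equals $\eps e$ at $\infty$. Hence $\Tr_n(g)=z\sum_\xi e|_{t_n=\xi}=z$.

\smallskip\noindent\textbf{Proof of (R3).}
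Take $u=\varphi w$ with $\varphi\in Q_{n-1}$ and $w\in\fS_{n-1}$. Then $g^{\pm1}ug^{\mp1}=(\lambda+\beta s)\,\varphi w\,(\lambda'+\beta s)$, where $\lambda,\lambda'$ are $\alpha_{n-1,n}$ and $-\alpha_{n,n-1}$ in some order. The product has four terms, in $ws$, $sw$, $w$ and $sws$. The first two permutations do not fix $n$, so they do not contribute to $\Tr_n$. Nor does the term $\lambda\varphi\,w(\lambda')\,w$, since by (\ref{values}) its coefficient vanishes at both $0$ and $\infty$.

Finally, $sws$ fixes $n$ only if $w\in\fS_{n-2}$. If $w\notin\fS_{n-2}$, both sides of (R3) are therefore zero. If $w\in\fS_{n-2}$, the fourth term is $\beta s(\beta)s(\varphi)\,w$. As $\beta s(\beta)\Phi_n=s(\Phi_{n-1})$, it contributes
\[
\Lambda_n\bigl(s(\varphi\Phi_{n-1})\bigr)\,w=\Lambda_{n-1}(\varphi\Phi_{n-1})\,w=\Tr_{n-1}(u).
\]

\smallskip\noindent\textbf{Proof of (\ref{rec}).}
The first case follows from (R1) and (R2), and the second from (R1) and repeated use of (R3). By Lemma \ref{lem-span}(iii), it follows that $\Tr_n(\hY_n)\subset\hY_{n-1}$.

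\smallskip\noindent\textbf{Proof of (R4).}
The map $T:=\Tr_{n-1}\Tr_n$ depends only on the terms $\varphi_ww$ with $w\in\fS_{n-2}$. Such terms commute with $\alpha$ and $e$, so $T(\alpha Z)=T(Z\alpha)$ and $T(eZ)=T(Ze)$ for all $Z$. We use the decomposition of Lemma \ref{lem-span}(ii).

If $Z\in P_n\hY_{n-1}$, no permutation occurring in $\beta sZ$ or $Z\beta s$ fixes $n$. Hence $T(gZ)=T(\alpha Z)=T(Z\alpha)=T(Zg)$. If $Z=ugv$ with $u,v\in\hY_{n-1}$, then (R1) and (R3) give
\[
T(g^{-1}Z)=\Tr_{n-1}(u)\,\Tr_{n-1}(v)=T(Zg^{-1}),
\]
and we conclude with $g=g^{-1}+\eps e$.
\end{proof}

\begin{rem}
If $\varphi_1$ is the coefficient of the identity permutation in $Z\in\hY_n$, then (\ref{def-Tr}) gives
\[
\Tr_1\cdots\Tr_n(Z)=\Lambda_1\cdots\Lambda_n\Biggl(\varphi_1\prod_{i<j}\Bigl(1-\eps^2e_{ij}\frac{X_iX_j}{(X_i-X_j)^2}\Bigr)^{-1}\Biggr).
\]
By the next section, this is a closed formula for the Markov trace. For $d=1$, the product is the rational function of \cite{Op}.\hfill$\triangle$
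\end{rem}

\section{Bases and Markov traces for $\Y(d,m,n)$}\label{sec-proof}

\subsection{Passage to the quotient}

\begin{lem}\label{lem-desc}
The form $\widehat\tau_n:=\Tr_1\cdots\Tr_n:\hY_n\to\cR$ is a trace, and it factors through a trace $\tau_n$ on $\Y_n$.
\end{lem}

\begin{proof}
We check that $\widehat\tau_n(yZ)=\widehat\tau_n(Zy)$ for each generator $y$. For $y\in P_n$, this holds because $\widehat\tau_n$ depends only on the coefficient of the identity permutation. For $y=g_{k-1}$, it follows from (R1), and from (R4) applied to $\Tr_{k+1}\cdots\Tr_n(Z)$. Now let $u,v\in\hY_n$. By the trace property and (R1),
\[
\widehat\tau_n\bigl(uf(X_1)v\bigr)=\Tr_1\bigl(f(X_1)\,\Tr_2\cdots\Tr_n(vu)\bigr)=0,
\]
since the restriction of $\Tr_1$ to $\hY_1$ is the pull-back of the form $x$ on $\Y_1$.
\end{proof}

\subsection{Bases}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The five families span by Lemma \ref{lem-span}. Let $G_n:=(\Z/m\Z\times\Z/d\Z)\wr\fS_n$, reading $\Z$ for $\Z/m\Z$ if $m=\infty$. Let $\theta:\cR\to\C$ be the $\C$-algebra map sending $q$ to $1$ and, for finite $m$, the $v_l$ to the $m$ distinct $m$-th roots of unity. It extends to a ring homomorphism $\theta:\Y_n\to\C G_n$ which sends $g_i$ to $s_i$, and $X_j,t_j$ to the two standard generators of the $j$-th copy of $\Z/m\Z\times\Z/d\Z$.

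For $0\leq J<n$, $a\in E_m$ and $0\leq b<d$, the elements
\begin{equation}\label{transv}
\theta\bigl(W^{(n)}_{J,a,b}(\mu,\nu)\bigr)=s_{J+1}\cdots s_{n-1}\,\theta(X_n^at_n^b)
\end{equation}
form a transversal for $G_n/G_{n-1}$. So each of the five families consists of invertible elements, and $\theta$ maps it bijectively onto $G_n$.

Take the trace $\tau_n$ with $z=0$ and $x_{a,b}=\delta_{a,0}\delta_{b,0}$ for $a\in E_m$ and $0\leq b<d$. We claim that $\theta(\tau_n(Z))$ is the coefficient of the identity of $G_n$ in $\theta(Z)$. By Lemma \ref{lem-span}(iii), we may take $Z=W^{(n)}_{J,a,b}u$ with $u\in\Y_{n-1}$ and $J,a,b$ as above. By (\ref{rec}) and (\ref{transv}), both numbers vanish unless $(J,a,b)=(n-1,0,0)$. In that case $Z=u$ and $\tau_n(Z)=\tau_{n-1}(u)$, and the claim follows by induction on $n$, the case $n=0$ being trivial.

Let $y_1,\dots,y_r$ be members of one of the families, with distinct indices. By the claim, $\theta$ sends the matrix $\bigl(\tau_n(y_i^{-1}y_j)\bigr)_{i,j}$ to the identity matrix. Its determinant is therefore a non-zero element of the domain $\cR$, and $y_1,\dots,y_r$ are linearly independent. Finally, $\Y_{n-1}$ embeds in $\Y_n$ because $\cB_{n-1}^{\rm AK}$ is sent to a subfamily of $\cB_n^{\rm AK}$.
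\end{proof}

\begin{rem}
It follows that $H_n$ is the Yokonuma--Hecke algebra of type $A$ over $\cR$, with basis $t_1^{b_1}\cdots t_n^{b_n}g_w$, and that the monomials $X_1^{a_1}\cdots X_n^{a_n}$ with $a_k\in E_m$ form a basis of $\Y_n$ as a right $H_n$-module. So any other basis of $H_n$ may be used in $\cB_n^{\rm AK}$, as is allowed in \cite{ChPo2}.\hfill$\triangle$
\end{rem}

\subsection{Relative traces and Markov traces}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By (a), the elements $W^{(n)}_{J,a,b}$ with $a\in E_m$ and $0\leq b<d$ form a basis of $\Y_n$ as a right $\Y_{n-1}$-module. So there is a unique linear map $\tr_n:\Y_n\to\Y_{n-1}$ obeying (\ref{rec}) for these indices. Conditions (R1)--(R3) and $\tr_1=x$ force (\ref{rec}), which proves uniqueness.

Both sides of (\ref{rec}) depend linearly on $X_1^at_1^b\in\Y_1$, so $\tr_n$ obeys (\ref{rec}) for all $a,b\in\Z$. By Lemma \ref{lem-span}(iii), the quotient maps $\pi$ thus satisfy $\tr_n\circ\pi=\pi\circ\Tr_n$ on $\hY_n$. Hence the $\tr_n$ inherit (R1)--(R4) from Proposition \ref{prop-Tr}.
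\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The form $\tr_1\cdots\tr_n$ is the trace $\tau_n$ of Lemma \ref{lem-desc}. As $x_{0,0}=1$, each $\tr_k$ is the identity on $\Y_{k-1}$. So $\tau_n$ restricts to $\tau_k$ on $\Y_k$, we have $\tau_n(1)=1$, and (\ref{markov}) is contained in (\ref{rec}).

Conversely, a Markov trace satisfies $\tau(ug_{k-1}v)=\tau(g_{k-1}vu)=z\,\tau(uv)$ for $u,v\in\Y_{k-1}$. By (\ref{markov}) and Lemma \ref{lem-span}(iii), its restriction to $\Y_k$ is then determined by its restriction to $\Y_{k-1}$, and uniqueness follows by induction.
\end{proof}

\section{Framed links in the solid torus}\label{sec-inv}

For completeness we derive the invariants of \cite[Theorem 6.8]{ChPo2}, by the normalisation used there and in \cite{Jo,JuLa}. The relations (\ref{rel-braid}) define the group of $(\Z/d\Z)$-framed affine braids on $n$ strands. Closing such a braid gives an oriented link in the solid torus, each component carrying the sum of the framings of its strands.

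The topological input is Lambropoulou's version of the theorems of Alexander and Markov \cite[Theorems 1 and 3]{La1}: every oriented link in the solid torus is the closure of an affine braid, and isotopies between closures are realised by conjugations and by the moves $\sigma\leftrightarrow\sigma g_n^{\pm1}$, where $\sigma$ has $n$ strands. As in \cite[Lemma 1]{KoSm}, the same statements follow for framed braids by carrying the framings along the moves. Indeed, conjugation by $t_i$ transfers a unit of framing between consecutive strands of one component. This allows us to clear the last strand before removing it, and to pass between any two framings of a braid that have the same sum on each component.

Let $\tau$ be the Markov trace with parameters $z$ and $x_{a,b}$. By (\ref{markov}), the scalar $E:=\tau(e_n)=\frac1d\sum_{r=0}^{d-1}x_{0,r}x_{0,-r}$ does not depend on $n$. Suppose that $z$ and $\omega:=(z-\eps E)/z$ are non-zero, and write $\ell(\sigma)$ for the sum of the exponents of the $g_i$ in a framed affine braid $\sigma$.

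\begin{cor}
Assume that $\tau(ue_n)=E\,\tau(u)$ for all $n\geq1$ and $u\in\Y_n$. For a framed affine braid $\sigma$ on $n$ strands, the element
\[
\Gamma(\sigma):=(z\sqrt\omega)^{1-n}\,\sqrt\omega^{\,\ell(\sigma)}\,\tau(\sigma)\ \in\ \cR[z^{-1},\sqrt\omega^{\,\pm1}]
\]
depends only on the isotopy class of the framed closure of $\sigma$.
\end{cor}

\begin{proof}
Since $\tau$ is a trace, $\Gamma$ is invariant under conjugation. Moreover $\tau(\sigma g_n)=z\,\tau(\sigma)$ and $\tau(\sigma g_n^{-1})=(z-\eps E)\,\tau(\sigma)=z\omega\,\tau(\sigma)$, so $\Gamma(\sigma g_n^{\pm1})=\Gamma(\sigma)$.
\end{proof}

\end{document}
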